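\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\AB}{\mathsf{AB}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\revA}{\mathsf{rev}_{\mathsf A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Mechanisms for Competing Sellers\\ under Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incumbent seller commits to a menu of lotteries, a rival responds with a menu of his own, and a unit-demand buyer visits them one after the other. The incumbent's optimal mechanism was known only when the buyer's values are public. We find it when the buyer's value is private, for every regular prior, every publicly known quality gap between the goods, and either fixed order of visits.

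When the incumbent is visited first, we characterize all of her optimal mechanisms. For identical goods, she earns exactly a $1/e$ fraction of the monopoly revenue under every regular prior. The key step shows that, whatever menu she offers, her rival gains nothing by screening with lotteries. When she is visited second, a single lottery is optimal, and private information lets her beat her Bertrand revenue, which is impossible with public values. When the goods are identical and the buyer chooses the order, we show that $1/e$ is the exact supremum of her share over all priors, and that some prior holds her below $0.29$. Her exact optimum for a given prior under free choice of order remains open.
\end{abstract}

\section{Introduction}

A monopolist who knows only the distribution of a buyer's value should post a price~\cite{Mye81,RZ83}. If she has a competitor, this advice is ruinous, because the competitor will undercut her. She can do better by committing to sell lotteries. A lottery that sometimes fails leaves customers for her rival, and he may prefer serving them at a high price to starting a price war. What should replace the posted price as the optimal mechanism?

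Consider an incumbent, Alice, who commits to a mechanism, and an entrant, Bob, who sees it and chooses his own. A buyer interacts with one seller, observes the outcome, and then interacts with the other. His values for the two goods are
\[
a=v+\Delta_A\qquad\text{and}\qquad b=v+\Delta_B .
\]
Here $v\ge0$ is private and drawn from a known prior $F$. The premiums $\Delta_A,\Delta_B\ge0$ are public, and at most one of them is positive. With posted prices alone, Alice earns her \emph{Bertrand revenue} $\Delta_A$. \emph{How much can she earn with an arbitrary mechanism, and which mechanisms are optimal?}

Lucier and Saxena~\cite{LS25} introduced this game for identical goods. They showed that Alice can secure $1/4$ of the monopoly revenue under regular priors, that she can secure $1/e$ if Bob is forbidden to use lotteries, and that she cannot exceed $1/e$ when $F$ is a point mass. Babaioff, Grofman, Lucier, and Saxena~\cite{BGLS26} solved the game exactly for point masses and all premiums, and left incomplete information open. They distinguish three models. In the \emph{aligned model} the buyer must visit Alice first, in the \emph{misaligned model} he must visit Bob first, and in the \emph{main model} he chooses.

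Private information changes the nature of Alice's problem. Against a buyer with known values, Bob needs at most two menu options, so his deviations can be listed. Against a continuum of types he can use any menu, and he has a reason to do so. A cheap lottery from Bob makes Alice's offer less attractive, which sends more high types on to his expensive options. Alice must deter all such schemes at once.

\subsection{Our Contribution.}

Write $S(z)=\Pr[v\ge z]$, and let
\[
\Gamma_A(z)=(\Delta_A+z)S(z),\qquad \Gamma_B(z)=(\Delta_B+z)S(z)
\]
be the monopoly revenue curves as functions of the \emph{markup} $z$ over the premium. Let $M=\max\Gamma_B$. Let $p^*$ be the smallest maximizer of $\Gamma_B$, and let $s^*$ be the smallest maximizer of $\Gamma_A$ on $[0,p^*]$. For identical goods we write $\Gamma$ for the common curve.

A menu sells probability in infinitesimal \emph{units}, cheapest first. Unit $t\in(0,1)$ is the one on offer when probability $t$ remains unsold.

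We begin with the aligned model. It describes, for example, an incumbent whose offer expires once the buyer leaves (cf.~\cite{AZ16}).

\begin{theorem}[Aligned Model]\label{thm:aligned}
Let $F$ be regular. For $R\in[\Delta_B,M]$ and $t\in(R/M,1]$, define
\begin{align*}
c_R(t)&=\inf\left\{\frac{(R-\Delta_B)\,q}{t\,\Gamma_B(q)-\Delta_B}\;:\;0<q\le p^*,\ t\,\Gamma_B(q)>R\right\},\\
W(R)&=\int_{R/M}^1\Gamma_A\big(\min\{c_R(t),s^*\}\big)\dd t .
\end{align*}
Alice's optimal revenue in the aligned model is $\max_R W(R)$. For any maximizer $R$, it is optimal for her to sell each unit $t>R/M$ at markup $\min\{c_R(t),s^*\}$ and to withhold the other units. Bob then best responds by posting his monopoly price, and earns $R$.

Alice exceeds her Bertrand revenue if and only if $s^*>0$, which always holds when $\Delta_A=0$. In that case Proposition~\ref{prop:all} describes all of her optimal mechanisms. For identical goods, each seller earns exactly $M/e$.
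\end{theorem}

For identical goods, the optimal menu charges
\[
\int_0^x\Gamma^{-1}\!\left(\frac{M}{e\,(1-y)}\right)\dd y
\]
for allocation probability $x\le1-1/e$, where $\Gamma$ is inverted on $[0,p^*]$. The menu depends on the prior, but Alice's share of the monopoly revenue does not. With at most $k$ lotteries, her optimal share is exactly $(k/(k+1))^{k+1}$ (Corollary~\ref{cor:menu}). Point masses are regular in our sense, so the aligned optimum of~\cite{BGLS26} is a special case of the theorem.

With public values, Alice cannot beat her Bertrand revenue if the buyer must visit Bob first~\cite{BGLS26}. Private information reverses this conclusion: she can serve the types that Bob prices out.

\begin{theorem}[Misaligned Model]\label{thm:misaligned}
Let $F$ be regular, with hazard rate $\lambda$. For $0<s<\theta\le p^*$, define
\[
x(s,\theta)=\frac{1-(\theta+\Delta_B)\lambda(\theta)}{1-(\theta-s)\lambda(\theta)},
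\qquad
L(s,\theta)=x(s,\theta)\,(\Delta_A+s)\,\big(S(s)-S(\theta)\big).
\]
Alice's optimal revenue in the misaligned model is $\max\{\Delta_A,\sup L\}$. She attains it either by posting the price $\Delta_A$, or by offering one lottery with probability $x(s,\theta)$ and per-unit price $\Delta_A+s$. When $\Delta_A=0$, her optimal revenue is positive if and only if $S(p^*)<1$.
\end{theorem}

In the main model we do not determine the optimum prior by prior. We determine the best case over priors exactly, and we show that the worst case is well below the point-mass share $\approx0.352$ found in~\cite{BGLS26}.

\begin{theorem}[Main Model]\label{thm:main}
Suppose the goods are identical. The following hold in the main model, and also in the aligned model.
\begin{enumerate}
\item For every prior with $M=\sup\Gamma<\infty$, if Bob best responds and earns $R$, then Alice earns at most $R\ln(M/R)\le M/e$.
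\item The supremum over priors of Alice's optimal revenue divided by $M$ is exactly $1/e$.
\item There is a two-point prior under which her optimal revenue is less than $0.29\,M$.
\end{enumerate}
\end{theorem}

Part 3 shows that Theorem~\ref{thm:aligned} fails without regularity. Part 1 also answers a question of~\cite{LS25} by bounding Bob's revenue from below at exact equilibrium (Corollary~\ref{cor:bob}). The table gives Alice's optimal share of $M$ for identical goods.

\begin{center}\small
\begin{tabular}{lll}
\hline
\textbf{Model} & \textbf{Public value}~\cite{BGLS26} & \textbf{Private value}\\
\hline
Aligned & $1/e$ & exactly $1/e$ for every regular prior\\
Misaligned & $0$ & exact formula for every regular prior\\
Main & $\approx0.352$ & supremum exactly $1/e$; infimum below $0.29$\\
\hline
\end{tabular}
\end{center}

\subsection{Overview of our Proofs}

\paragraph{Bob's best response.} Take identical goods in the aligned model. Against Bob's menu, a type $v$ treats Alice's good as worth some $g(v)\le v$, where $g$ is concave. If he leaves Alice empty-handed, he pays Bob $g(v)-vg'(v)$. Suppose that no posted price earns Bob more than $R$. Then a buyer who treats Alice's good as worth $w\le p^*$ leaves empty-handed with probability at most $R/\Gamma(w)$. Hence Bob's revenue is bounded by a functional of $g$ that does not involve Alice's menu. This functional is nonlinear, so the usual extreme-point argument for posted prices does not apply. We show instead that its integrand is at most $R$ times the rate of decrease of $S(v)/S(g(v))$, a quantity that stays in $[0,1]$. The bound then telescopes to $R$.

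\paragraph{Alice's optimal mechanism.} Once Bob's deviations are reduced to a two-parameter family, keeping his revenue at $R$ amounts to a cap $c_R(t)$ on the markup of each unit. We must also rule out that Alice profits from steering Bob to a more complicated response. The equality case of the telescoping bound does this: at any best response, a mass $R/M$ of her units goes unsold.

\paragraph{The other models.} In the misaligned model, Bob's first-order condition becomes a knapsack constraint on Alice's units, and a single price solves the knapsack. In the main model, we view the two sellers together as one monopolist and bound their joint revenue by $R+R\ln(M/R)$.

\subsection{Additional Related Work.}

\paragraph{Equalizing menus.} The idea of making a rival indifferent over a range of prices is not ours. It underlies the optimal menus of~\cite{BGLS26}, whose double lotteries are the deviations we test against. Chao, Tan, and Wong~\cite{CTW22} use a continuum of unchosen offers to constrain a rival who is restricted to linear prices. A similar unit-elastic construction yields $1/e$ in the holdup problem of Condorelli and Szentes~\cite{CS20}. For identical goods, the revenue $M/e$ against a Bob who can only post prices is due to~\cite{LS25}. What is new in that case is that lotteries do not help Bob, and that no mechanism gives Alice more. Limiting supply to invite accommodation goes back to Gelman and Salop~\cite{GS83}.

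\paragraph{Posted prices under competition.} Lucier and Saxena~\cite{LS25} prove that a posted price is a best response to a \emph{single lottery} when the buyer chooses the order. We treat \emph{every} menu, with the order fixed. Conditions for posted prices to be optimal have also been given for buyers with participation costs~\cite{GILL24} and against a price-posting rival~\cite{Ho26}. The property of regular priors that we use is a one-sided form of increasing generalized failure rate~\cite{LP01}.

\paragraph{Scope and Organization.} Our exact solutions assume a regular prior, a public quality gap, and a fixed order of visits. Section~\ref{sec:model} sets up the model. Sections~\ref{sec:aligned}, \ref{sec:misaligned}, and~\ref{sec:main} prove Theorems~\ref{thm:aligned}, \ref{thm:misaligned}, and~\ref{thm:main}, respectively.

\section{Model and Preliminaries}\label{sec:model}

We use the game of~\cite{BGLS26}, except that $v\sim F$ is seen only by the buyer. Sellers have no costs, all players are risk neutral, and a buyer who holds both goods has value $\max\{a,b\}$. We write $\AB$ and $\BA$ for the two visiting orders.

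\paragraph{Mechanisms.} By the taxation principle~\cite{LS25,BGLS26}, each mechanism is equivalent to a convex nondecreasing function $P\colon[0,1]\to[0,\infty]$ with $P(0)=0$, where $P(x)$ is the price of allocation probability $x$. Unit $t$ has price $P'(1-t)$, and withheld units have price $\infty$. The allocation probability is the Lebesgue measure of the set of units bought, and the payment is the integral of their prices.

We write Alice's unit prices as $\Delta_A+s(t)$ and Bob's as $\Delta_B+p(t)$. The markups $s(t)$ and $p(t)$ are nonincreasing in $t$ and may be negative. Define
\begin{align*}
f(v)&=\int_0^1\min\{v,s(t)_+\}\dd t, & \ell(w)&=\big|\{t:s(t)\ge w\}\big|,\\
g(v)&=\int_0^1\min\{v,p(t)_+\}\dd t, & \pi(v)&=\int_{0<p(t)\le v}(\Delta_B+p(t))\dd t .
\end{align*}
The functions $f$ and $g$ are concave, nondecreasing, and $1$-Lipschitz, and they vanish at $0$. The function $\ell$ is nonincreasing and left-continuous, and $\ell(w)=f'(w-)$ for $w>0$.

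\paragraph{Alice's Optimal Revenue.} As in~\cite{BGLS26}, the buyer breaks ties in favor of Bob's revenue and then Alice's. Alice's optimal revenue is the supremum of her expected revenue $\revA$ over pairs of mechanisms in which Bob best responds. We denote it by $\opt^{\AB}$, $\opt^{\BA}$, and $\opt$ in the aligned, misaligned, and main models. A mechanism is \emph{optimal} if it belongs to a pair attaining this supremum.

\paragraph{The Buyer's Strategy.} The next lemma is Lemma 3.1 of~\cite{BGLS26} in our notation.

\begin{lemma}\label{lem:buyer}
Consider a buyer of type $v$.
\begin{enumerate}
\item In order $\AB$, he takes Alice's units with $s(t)<g(v)$ and none with $s(t)>g(v)$. If $\pi(v)>0$, he takes none with $s(t)=g(v)$. He pays Bob, in expectation,
\[
\int_{p(t)\le0}(\Delta_B+p(t))\dd t+\ell(g(v))\,\pi(v).
\]
\item In order $\BA$, he takes Bob's units with $p(t)\le f(v)$. He then takes Alice's units with $s(t)\le0$ if he won Bob's good, and those with $s(t)\le v$ if he did not.
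\item For identical goods, his utility is $v-f(g(v))$ in order $\AB$ and $v-g(f(v))$ in order $\BA$.
\end{enumerate}
\end{lemma}

\begin{proof}
A buyer who values Bob's good at $z$ gets utility $U(z)=\int_0^1(z-\Delta_B-p(t))_+\dd t$ from Bob's menu. This value is $\Delta_B$ after winning Alice's good and $b$ after losing it. Winning is therefore worth $a+U(\Delta_B)-U(b)=\Delta_A+g(v)$. A loser pays Bob $\pi(v)$ more than a winner, so when $\pi(v)>0$ ties are resolved by buying less from Alice. This proves part 1, and part 2 is symmetric. For identical goods, the utility in order $\AB$ is $U(v)+g(v)-f(g(v))=v-f(g(v))$, and likewise for $\BA$.
\end{proof}

\paragraph{Regular Priors.} We call $F$ \emph{regular} if $\omega=1/S$ is convex as a function from $\mathbb R$ to $[1,\infty]$. For smooth priors this is Myerson's condition, since the virtual value $z-\omega/\omega'$ has derivative $\omega\omega''/(\omega')^2$ (see~\cite{Ewe13} for such reformulations). Let $\bar v\le\infty$ be the top of the support. A regular prior has a density below $\bar v$ and may have an atom at $\bar v$. Its hazard rate is $\lambda(z)=\omega'(z-)/\omega(z)$.

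For regular priors we assume that $\Gamma_B$ attains its maximum on $[0,\infty)$ and that $p^*>0$. This excludes the degenerate case in which Bob earns his full monopoly revenue by posting $\Delta_B$. It implies that $v>0$ almost surely.

\begin{lemma}\label{lem:regular}
Let $F$ be regular. The curve $\Gamma_B$ is strictly increasing on $[0,p^*]$. The curve $\Gamma_A$ is strictly increasing on $[-\Delta_A,s^*]$ and nonincreasing on $[s^*,p^*]$, and its right derivative at $0$ is positive if $s^*>0$. The elasticity
\[
\eta(z)=\frac{(\Delta_B+z)\,\omega'(z+)}{\omega(z)}
\]
is nondecreasing and less than $1$ on $(0,p^*)$, and is at least $1$ on $[p^*,\bar v)$.
\end{lemma}

\begin{proof}
For $\Delta\ge0$ and $-\Delta\le z<\bar v$, the right derivative of $(\Delta+z)/\omega(z)$ has the sign of $N(z)=\omega(z)-(\Delta+z)\omega'(z+)$. Convexity makes $N$ nonincreasing. So $N$ is positive before the smallest maximizer and nonpositive from there on, which gives the claims about the revenue curves. For $\Delta=\Delta_B$ we have $1-\eta=N/\omega$. On $(0,p^*)$ the numerator is positive and nonincreasing, and the denominator is nondecreasing.
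\end{proof}

\section{The Aligned Model}\label{sec:aligned}

Throughout this section $F$ is regular and the order is $\AB$. Let $\bar\Gamma(z)=\Gamma_B(\min\{z,p^*\})$.

\subsection{The Structure of Bob's Response}

The following inequality involves only the prior and one of Bob's menus. It is the main technical step.

\begin{lemma}\label{lem:key}
Let $Q$ be a random variable with values in $(0,\infty]$. Define
\[
\hat g(v)=\E_Q[\min\{Q,v\}],\qquad \hat\pi(v)=\E_Q\big[(\Delta_B+Q)\mathbf 1_{Q\le v}\big].
\]
Then
\[
\E_{v\sim F}\left[\frac{\hat\pi(v)}{\bar\Gamma(\hat g(v))}\right]\le1 .
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_B$, and let primes denote right derivatives. For $v>0$ we have $0<\hat g(v)\le v$ and $\hat g'(v)=\Pr[Q>v]$, so
\begin{equation}\label{eq:pay}
\hat\pi(v)=\Delta+\hat g(v)-(\Delta+v)\hat g'(v).
\end{equation}
Let $\bar\omega(z)=(\Delta+z)/\bar\Gamma(z)$. This nondecreasing function equals $\omega(z)$ up to $p^*$ and $(\Delta+z)/M$ afterwards. Its elasticity $\bar\eta(z)=(\Delta+z)\bar\omega'(z)/\bar\omega(z)$ is thus $\eta(z)$ for $z<p^*$ and $1$ for $z\ge p^*$. Lemma~\ref{lem:regular} gives
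\begin{equation}\label{eq:elast}
\bar\eta(\hat g(v))\le\eta(v)\qquad\text{for }0<v<\bar v .
\end{equation}

Define the potential
\[
\psi(v)=S(v)\,\bar\omega(\hat g(v)).
\]
It is locally Lipschitz on $(0,\bar v)$, and $0\le\psi(v)\le S(v)\bar\omega(v)=\Gamma_B(v)/\bar\Gamma(v)\le1$. By~\eqref{eq:elast} and~\eqref{eq:pay},
\[
-\frac{\psi'(v)}{\psi(v)}
=\frac{\eta(v)}{\Delta+v}-\frac{\bar\eta(\hat g(v))\,\hat g'(v)}{\Delta+\hat g(v)}
\ge\frac{\eta(v)}{\Delta+v}\cdot\frac{\hat\pi(v)}{\Delta+\hat g(v)} .
\]
The density of $F$ is $F'(v)=S(v)\eta(v)/(\Delta+v)$. Multiplying by $\psi(v)$ therefore gives
\[
-\psi'(v)\ge F'(v)\,\frac{\hat\pi(v)}{\bar\Gamma(\hat g(v))}.
\]
So the types below $\bar v$ contribute at most $1-\psi(\bar v-)$ to the expectation. Since $\hat\pi\le\Delta+\hat g$, an atom at $\bar v$ contributes at most $S(\bar v)\bar\omega(\hat g(\bar v))=\psi(\bar v-)$.
\end{proof}

For $\beta\in[0,1]$ and $q\in(0,p^*]$, consider the mechanism for Bob that sells a mass $1-\beta$ of units at markup $0$ and the rest at markup $q$. By Lemma~\ref{lem:buyer}, it earns
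\[
T(\beta,q)=(1-\beta)\Delta_B+\beta\,\Gamma_B(q)\,\ell(\beta q).
\]
The function $T$ attains its maximum. Indeed, it is upper semicontinuous on $[0,1]\times[0,p^*]$, and its values at $q=0$ are at most $\Delta_B=T(0,p^*)$.

\begin{lemma}\label{lem:bob}
Fix any mechanism for Alice, and let $R=\max T\in[\Delta_B,M]$.
\begin{enumerate}
\item No mechanism earns Bob more than $R$. If $\Delta_B=0$, a posted price earns $R$.
\item Suppose $R>0$, and consider a best response with $\beta=|\{t:p(t)>0\}|>0$. Let $K_\beta=\Delta_B+(R-\Delta_B)/\beta\ge R$. Then $\pi(v)>0$ with positive probability, and almost every $v$ with $\pi(v)>0$ satisfies
\begin{equation}\label{eq:tight}
\ell(g(v))=\frac{K_\beta}{\bar\Gamma(g(v)/\beta)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take any mechanism for Bob, and let $\beta$ be its mass of units with positive markup. If $\beta=0$, it earns at most $\Delta_B\le R$. Otherwise, $T(\beta,q)\le R$ says that $\ell(\beta q)\Gamma_B(q)\le K_\beta$ for $q\in(0,p^*]$. As $\ell$ is nonincreasing,
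\begin{equation}\label{eq:envelope}
\ell(\beta q)\le K_\beta/\bar\Gamma(q)\qquad\text{for all }q>0 .
\end{equation}
Let $Q$ be the markup of a uniformly random unit among those with positive markup. Then $g=\beta\hat g$ and $\pi=\beta\hat\pi$. By Lemma~\ref{lem:buyer}, \eqref{eq:envelope}, and Lemma~\ref{lem:key}, Bob earns at most
\begin{align*}
(1-\beta)\Delta_B+\beta\,\E\big[\ell(\beta\hat g(v))\,\hat\pi(v)\big]
&\le(1-\beta)\Delta_B+\beta K_\beta\,\E\left[\frac{\hat\pi(v)}{\bar\Gamma(\hat g(v))}\right]\\
&\le(1-\beta)\Delta_B+\beta K_\beta=R .
\end{align*}
At a best response both inequalities are tight, which proves part 2. Finally, if $\Delta_B=0$ and $\beta>0$, then $\beta\Gamma_B(q)\le\Gamma_B(\beta q)$. Hence $T(\beta,q)\le T(1,\beta q)$, and a posted price attains the maximum.
\end{proof}

In particular, Bob has a best response to every mechanism. Also, the proof uses only that $\ell$ is nonincreasing and left-continuous. By averaging $\ell$, a posted price remains a best response when $\Delta_B=0$ and Alice's premium is itself private and independent of $v$.

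\subsection{Alice's Optimal Mechanism}

We now translate the bound on Bob's revenue into a cap on each of Alice's markups.

\begin{lemma}\label{lem:cap}
Let $R\in[\Delta_B,M]$. Bob's best revenue is at most $R$ if and only if $s(t)\le c_R(t)$ for almost every $t>R/M$. Moreover, $c_R$ is nonincreasing and $0\le c_R(t)<p^*$.
\end{lemma}

\begin{proof}
Call $(\beta,q)\in(0,1]\times(0,p^*]$ \emph{profitable at $t$} if $(1-\beta)\Delta_B+\beta\Gamma_B(q)t>R$. Solving for $\beta$ shows that $c_R(t)$ is the infimum of $\beta q$ over the pairs profitable at $t$. In particular, $c_R$ is nonincreasing. A profitable pair stays profitable when $\beta$ decreases slightly, so $c_R(t)<\beta q$ for every such pair. Applying this to $(1,p^*)$ gives $c_R(t)<p^*$.

If $s(t)>c_R(t)$, some pair profitable at $t$ has $\beta q<s(t)$. Then $\ell(\beta q)\ge t$, so $T(\beta,q)>R$.

Conversely, suppose Bob can earn more than $R$. By Lemma~\ref{lem:bob}, $T(\beta,q)>R$ for some pair. This pair is profitable at all $t$ slightly below $\ell(\beta q)$. These $t$ exceed $R/M$ because $\Delta_B\le R$, and they satisfy $c_R(t)<\beta q\le s(t)$.
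\end{proof}

The next lemma is what prevents Alice from benefiting when Bob responds with lotteries.

\begin{lemma}\label{lem:unsold}
Under the hypotheses of part 2 of Lemma~\ref{lem:bob}, the buyer almost surely takes at most a mass $1-R/M$ of Alice's units.
\end{lemma}

\begin{proof}
A type $v'$ with $\pi(v')>0$ that satisfies~\eqref{eq:tight} takes a mass $1-\ell(g(v'))\le1-R/M$. Fix one such $v'$, and consider a type $v$ with $\pi(v)=0$. Then $v<v'$, and the right derivative of $g$ at $v$ is $\beta>0$. So $g(v)<g(v')$, and $v$ takes a subset of the units taken by $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
\emph{The maximum exists.} Profitability is a strict inequality, so $c_R(t)$ is upper semicontinuous in $R$. The function $\Gamma_A(\min\{\cdot,s^*\})$ is bounded, continuous, and nondecreasing. By the reverse Fatou lemma, $W$ is upper semicontinuous on $[\Delta_B,M]$. Also $\max W\ge\Delta_A$, because if $\Delta_A>0$ then $\Delta_B=0$ and $W(0)=\Delta_A$.

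\emph{Upper bound.} Let Bob best respond and earn $R$, and let $\beta$ be as in Lemma~\ref{lem:bob}. If $\beta=0$, then $g\equiv0$ and $\revA\le\Delta_A$. If $R=0$, then $c_R\equiv0$, and Lemma~\ref{lem:cap} again gives $\revA\le\Delta_A$.

Otherwise, by Lemma~\ref{lem:unsold}, units $t<R/M$ are almost never sold. A unit $t>R/M$ is sold only to types with $v\ge g(v)\ge s(t)$, so it earns at most $\Gamma_A(s(t))$. By Lemmas~\ref{lem:cap} and~\ref{lem:regular},
\begin{equation}\label{eq:upper}
\revA\le\int_{R/M}^1\Gamma_A(s(t))\dd t\le\int_{R/M}^1\Gamma_A\big(\min\{c_R(t),s^*\}\big)\dd t=W(R).
\end{equation}

\emph{Attainment.} Consider any mechanism with
\begin{equation}\label{eq:feasible}
s(t)\le c_R(t)\ \text{ for almost all }t>R/M,\qquad s(t)\ge p^*\ \text{ for all }t<R/M .
\end{equation}
By Lemma~\ref{lem:cap}, Bob earns at most $R$. Posting $\Delta_B+p^*$ earns $M\ell(p^*)\ge R$, so it is a best response. Against it, $g(v)=\min\{v,p^*\}$. Since $s(t)<p^*$ for $t>R/M$, such a unit is bought by every type above $s(t)$. There are no atoms below $p^*$, so the first inequality in~\eqref{eq:upper} is an equality. The choice $s(t)=\min\{c_R(t),s^*\}$ makes the second one an equality too. Hence $\opt^{\AB}=\max W$.

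\emph{Comparison with Bertrand.} If $s^*=0$, then $W\le\Gamma_A(0)=\Delta_A$. If $\Delta_A=0$, then $s^*=p^*>0$. In that case $c_R(t)\ge R-\Delta_B$, because $t\Gamma_B(q)-\Delta_B\le q$, and so $W(R)>0$ for $\Delta_B<R<M$.

It remains to consider $\Delta_A>0$ and $s^*>0$. By Lemma~\ref{lem:regular}, $\Gamma_A(z)\ge\Delta_A+\delta z$ on $[0,s^*]$ for some $\delta>0$. Since $\Delta_B=0$, we have $c_R(t)\ge R/t$. Therefore
\[
W(R)\ge\Delta_A\Big(1-\frac RM\Big)+\delta\int_{R/M}^1\min\{R/t,s^*\}\dd t .
\]
The integral has order $R\ln(1/R)$ as $R\to0$, so $W(R)>\Delta_A$ for small $R>0$.

\emph{Identical goods.} Here $c_R(t)$ is the infimum of $R/(tS(q))$ over $q\le p^*$ with $\Gamma(q)>R/t$. This equals $\Gamma^{-1}(R/t)$. So $W(R)=R\ln(M/R)$, whose unique maximum is $M/e$ at $R=M/e$.
\end{proof}

As a check, let $F$ be a point mass. If $a\ge b$, then $c_R(t)=R/t$ and $\max W=a-b+be^{-a/b}$. If $a<b$, then $c_R(t)=a(R-\Delta_B)/(tb-\Delta_B)$ and $\max W=a^2/(eb)$. These are the revenues in Theorem 1.3 of~\cite{BGLS26}.

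\subsection{Characterization of Optimal Mechanisms}

\begin{proposition}\label{prop:all}
Suppose $s^*>0$. A mechanism is optimal for Alice if and only if, for some maximizer $R$ of $W$,
\begin{enumerate}
\item $s(t)$ maximizes $\Gamma_A$ on $[-\Delta_A,c_R(t)]$ for almost every $t>R/M$, and
\item $s(t)\ge p^*$ for every $t<R/M$.
\end{enumerate}
Moreover, if Alice multiplies the markups in Theorem~\ref{thm:aligned} by $1-\varepsilon$, where $0<\varepsilon<1$, then she earns at least $(1-\varepsilon)\opt^{\AB}$ against \emph{every} best response of Bob.
\end{proposition}

\begin{proof}
Since $\max W>\Delta_A$, every maximizer lies in $(\Delta_B,M)$. Sufficiency was shown in the attainment step above.

For necessity, take an optimal pair in which Bob earns $R$. Then $R$ maximizes $W$, and both inequalities in~\eqref{eq:upper} are tight. This gives condition 1. By Fubini's theorem, it also implies that almost every type $v\ge p^*$ buys almost every unit $t>R/M$. The sets $\{v\ge p^*\}$ and $\{\pi(v)>0\}$ are upward closed and have positive probability, so their intersection has positive probability. For almost every type in it, \eqref{eq:tight} gives
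\[
\frac RM\ge\ell(g(v))=\frac{K_\beta}{\bar\Gamma(g(v)/\beta)}\ge\frac RM .
\]
Thus $K_\beta=R$, which means $\beta=1$, and $g(v)\ge p^*$. Hence $\ell(p^*)\ge R/M$, which is condition 2.

For the last claim, let $\ell$ belong to the original mechanism, so that the discounted one has $\ell_\varepsilon(w)=\ell(w/(1-\varepsilon))$. The discounted mechanism satisfies~\eqref{eq:feasible}. Every best response to it earns $R>\Delta_B$, so it has $\beta>0$. Take a type satisfying~\eqref{eq:tight} for $\ell_\varepsilon$, and put
\[
q=\frac{g(v)}{\beta},\qquad \beta'=\min\Big\{1,\frac{\beta}{1-\varepsilon}\Big\}\ge\beta,\qquad q'=\frac{\beta q}{(1-\varepsilon)\beta'}\ge q .
\]
By~\eqref{eq:envelope} for the original mechanism,
\[
K_\beta/\bar\Gamma(q)=\ell_\varepsilon(\beta q)=\ell(\beta'q')\le K_{\beta'}/\bar\Gamma(q').
\]
Since $K_\beta$ is strictly decreasing in $\beta$, this forces $\beta=1$. Then $q'>q$ and $\bar\Gamma(q')=\bar\Gamma(q)$, so $g(v)\ge p^*$.

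Suppose Bob had a positive mass of markups in $(0,p^*)$. For small $\delta>0$, all types in $[p^*,p^*+\delta)$ would have $\pi(v)>0$ and $g(v)<p^*$. These types have positive probability, because $p^*$ maximizes $\Gamma_B$. This contradicts the previous paragraph. So $g(v)=v$ on $[0,p^*]$, and each unit $t>R/M$ earns $\Gamma_A((1-\varepsilon)s(t))\ge(1-\varepsilon)\Gamma_A(s(t))$.
\end{proof}

\begin{corollary}\label{cor:menu}
For identical goods, Alice's optimal revenue from menus with at most $k$ lotteries is exactly $\big(\frac{k}{k+1}\big)^{k+1}M$.
\end{corollary}

\begin{proof}
Such a menu has at most $k$ distinct finite unit prices. Let Bob earn $R$, where we may assume $0<R<M$. Choose $1=t_0\ge t_1\ge\dots\ge t_k=R/M$ so that $s$ is constant on each $(t_i,t_{i-1})$. On that interval $\Gamma(s(t))\le R/t_{i-1}$, by Lemma~\ref{lem:cap}. By~\eqref{eq:upper} and the AM--GM inequality,
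\[
\revA\le R\sum_{i=1}^k\Big(1-\frac{t_i}{t_{i-1}}\Big)\le kR\big(1-(R/M)^{1/k}\big)\le\Big(\frac{k}{k+1}\Big)^{k+1}M .
\]
For equality, take $t_i=(k/(k+1))^i$ and $R=t_kM$. Set $s=c_R(t_{i-1})$ on $(t_i,t_{i-1})$ and withhold the remaining units. This menu satisfies~\eqref{eq:feasible}.
\end{proof}

\section{The Misaligned Model}\label{sec:misaligned}

Throughout this section $F$ is regular and the order is $\BA$. By Lemma~\ref{lem:buyer}, Bob is a monopolist facing the value $\Delta_B+f(v)$. Posting the markup $f(\theta)$ sells to all types $v\ge\theta$. Alice wants him to choose a high threshold $\theta$, so that many types are left for her.

For $\theta\le p^*$, the left derivative of $\Gamma_B$ is nonnegative, which means that $1-(\theta+\Delta_B)\lambda(\theta)\ge0$. It follows that $x(s,\theta)$ is well defined and lies in $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:misaligned}]
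\emph{Upper bound.} If Bob's best revenue is zero, then $f\equiv0$ and $\revA\le\Delta_A$. Otherwise, almost every unit in a best response carries an optimal posted price. Alice's revenue is the average of her revenues against these prices. So we may assume that Bob posts a markup $f(\theta)$, where $\theta\ge0$ is the smallest value with this image.

Let $x_0=|\{t:s(t)\le0\}|$ and $X=\{t:0<s(t)<\theta\}$. By Lemma~\ref{lem:buyer},
\begin{equation}\label{eq:misrev}
\revA\le\Delta_Ax_0+\int_X(\Delta_A+s(t))\big(S(s(t))-S(\theta)\big)\dd t .
\end{equation}
If $X$ is null or $\lambda(\theta)=0$, the integral vanishes and we are done. So assume otherwise, and write $\lambda=\lambda(\theta)$.

Let $C>0$ be Bob's revenue. His optimality means that $\Delta_B+f(z)\le C\omega(z)$ for all $z\ge0$, with equality at $\theta$. Comparing left derivatives at $\theta$ gives $\ell(\theta)\ge\lambda(\Delta_B+f(\theta))$. Since $f(\theta)=\theta\ell(\theta)+\int_Xs(t)\dd t$, this reads
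\[
(1-\lambda\theta)\,\ell(\theta)\ge\lambda\Delta_B+\lambda\int_Xs(t)\dd t>0 .
\]
In particular, $1-\lambda\theta>0$. Substituting $\ell(\theta)=1-x_0-|X|$ gives
\[
(1-\lambda\theta)\,x_0+\int_X\big(1-\lambda(\theta-s(t))\big)\dd t\le1-\lambda(\theta+\Delta_B).
\]
The right side is therefore positive, so $\theta\le p^*$. Dividing by it yields the knapsack constraint
\[
x_0+\int_X\frac{\dd t}{x(s(t),\theta)}\le1 .
\]
The integrand in~\eqref{eq:misrev} equals $L(s(t),\theta)/x(s(t),\theta)$. Hence $\revA\le\max\{\Delta_A,\sup L\}$.

\emph{Attainment.} Posting $\Delta_A$ earns $\Delta_A$. Suppose $\sup L>\Delta_A$. The function $\lambda$ is lower semicontinuous, and $x(s,\theta)$ is decreasing in $\lambda(\theta)$, so $L$ is upper semicontinuous. Its limit superior is at most $\Delta_A$ as $s\to0$ or $\theta-s\to0$. So the supremum is attained at some $(s,\theta)$, and there $x=x(s,\theta)\in(0,1)$.

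Let Alice sell a mass $x$ of units at markup $s$ and withhold the rest. Then $f(z)=\min\{z,\,xs+(1-x)z\}$. Put $C=(\Delta_B+f(\theta))S(\theta)$. The definition of $x$ is equivalent to $1-x=\lambda(\theta)(\Delta_B+f(\theta))$. So the line $z\mapsto\Delta_B+xs+(1-x)z$ meets the convex function $C\omega$ at $\theta$, with slope equal to its left derivative. The line lies below $C\omega$, and hence so does $\Delta_B+f$. Posting the markup $f(\theta)$ is thus a best response. The types in $[s,\theta)$ then buy Alice's lottery, and she earns $L(s,\theta)$.

Finally, let $\Delta_A=0$. If $S(p^*)=1$, then $L\equiv0$. If $S(p^*)<1$, take $\theta$ slightly below $p^*$ and $s$ small. Then $x(s,\theta)>0$ and $S(s)>S(\theta)$, so $L(s,\theta)>0$.
\end{proof}

For example, let the goods be identical and $v$ uniform on $[0,1]$. A lottery with probability $4/7$ and per-unit price $0.15$ leads Bob to the threshold $\theta=0.4$. Alice then earns $3/140>M/12$.

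\section{The Main Model}\label{sec:main}

In this section the goods are identical and the prior need not be regular. By Lemma~\ref{lem:buyer}, a type $v$ has utility $v-h(v)$, where
\[
h=\min\{f\circ g,\ g\circ f\}\ \text{ in the main model},\qquad h=f\circ g\ \text{ in the aligned model}.
\]
In both cases $h$ is concave, nondecreasing, and $1$-Lipschitz, with $h(0)=0$.

\subsection{A Bound for Every Prior}

The proof of part 1 works under any tie-breaking by the buyer.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We first show that
\begin{equation}\label{eq:posted}
\Gamma(q)\,\ell(q)\le R\qquad\text{for all }q>0 .
\end{equation}
Assume $\ell(q)>0$. Let Bob post a price $q'\in(0,q)$, and consider a type $v\ge q$. If this type visits Alice first, he leaves empty-handed with probability at least $\ell(q)$ and then pays $q'$. He chooses to visit Bob first only if $\min\{f(v),q'\}\le f(q')$. Since $f(v)>f(q')$, this forces $q'<f(v)$, and he pays $q'$ for sure. Letting $q'\uparrow q$ proves~\eqref{eq:posted}.

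Next we show that $\Gamma(w)h'(w-)\le R$ for all $w>0$. The left derivative of $h$ at $w$ equals that of $g\circ f$ or that of $f\circ g$. The former is at most $\ell(w)$, so~\eqref{eq:posted} applies. The latter is zero if $g(w)=0$. Otherwise, by concavity of $g$, it is at most $\ell(g(w))\,g(w)/w$. Since $\Gamma(w)g(w)/w=g(w)S(w)\le\Gamma(g(w))$, inequality~\eqref{eq:posted} applies at $g(w)$.

Write $h(v)=\int_0^1\min\{v,\sigma(t)\}\dd t$ with $\sigma\colon(0,1)\to[0,\infty]$ nonincreasing. Suppose type $v$ ends with no good with probability $y$. Any other type could copy his plan, so $y\ge h'(v+)$. His total payment is therefore
\[
h(v)-vy\le h(v)-vh'(v+)=\int_{\sigma(t)\le v}\sigma(t)\dd t .
\]
When $0<\sigma(t)<\infty$ we have $h'(\sigma(t)-)\ge t$, and so $\Gamma(\sigma(t))\le R/t$. With $\Gamma(\infty)=0$, we conclude that
\[
\revA+R\le\int_0^1\Gamma(\sigma(t))\dd t\le\int_0^1\min\{M,R/t\}\dd t=R+R\ln(M/R).\qedhere
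\]
\end{proof}

Lucier and Saxena~\cite{LS25} consider priors with a density that are regular or have decreasing marginal revenue. They prove that, in the main model, single lotteries bring Alice arbitrarily close to $M/4$ against every best response. They ask for a lower bound on Bob's revenue at exact equilibrium.

\begin{corollary}\label{cor:bob}
In the setting of~\cite{LS25} just described, Bob earns more than $0.116\,M$ at every Stackelberg equilibrium.
\end{corollary}

\begin{proof}
Alice earns at least $M/4$, so $r=R/M$ satisfies $r\ln(1/r)\ge1/4$. The left side is increasing on $(0,1/e)$ and is less than $1/4$ at $r=0.116$.
\end{proof}

\subsection{The Bound Is Tight}

Under a prior with finite support, Bob always has a best response. Indeed, he needs at most one option per type, with bounded payments. The set of such menus, together with utility-maximizing plans for all types, is compact, and his revenue is continuous on it.

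\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Fix $n\ge3$ and $\delta\in(0,1/2)$. Put $\gamma=e^{1/(n-1)}$, and let $H$ be large. Let $v_k=H^k$. The prior is supported on $\{0,v_1,\dots,v_n\}$ with $\Gamma(v_k)=\gamma^{k-n}$, so $M=1$.

Let $\alpha_k=\gamma^{-k}$ for $0\le k\le n-2$, and let $\alpha_{n-1}=\alpha_{n-2}$. For $1\le k\le n-2$, Alice sells a mass $\alpha_{k-1}-\alpha_k$ at unit price $(1-\delta)v_k$. She withholds the rest. Note that $\Gamma(v_k)\alpha_{k-1}$ equals $1/e$ for $k<n$ and $\gamma/e$ for $k=n$.

Let $\nu_k$ be the mass of Bob's units priced in $(v_{k-1},v_k]$. We claim that type $v_k$ pays Bob at most $2v_{k-1}+\alpha_{k-1}v_k\nu_k$.
\begin{itemize}
\item In order $\AB$ with $g(v_k)\le v_{k-1}$, he pays at most $\pi(v_k)\le g(v_k)\le v_{k-1}$.
\item In order $\AB$ with $g(v_k)>v_{k-1}$, we have $\ell(g(v_k))\le\alpha_{k-1}$ and $\pi(v_k)\le v_{k-1}+v_k\nu_k$.
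\item In order $\BA$, he pays at most $v_{k-1}+f(v_k)\nu_k$, and $f(v_k)\le v_{k-1}+\alpha_{k-1}v_k$.
\end{itemize}
Since $\Pr[v=v_k]\le\Gamma(v_k)/v_k$, Bob earns at most $2n/H+(1-\nu_n)/e+\nu_n\gamma/e$. By~\eqref{eq:posted} at $q=v_n$, a best response earns at least $\gamma/e$. For large $H$, every best response therefore has $\nu_n>1-\delta$.

Now let $1\le k\le n-2$. In order $\AB$, type $v_k$ has $g(v_k)>(1-\delta)v_k$, so he buys the units priced at $(1-\delta)v_k$. In order $\BA$, he fails to get Bob's good with probability at least $\nu_n$, and then buys them. As $\Pr[v=v_k]=(1-\gamma/H)\Gamma(v_k)/v_k$,
\[
\revA\ge(1-\delta)^2\Big(1-\frac\gamma H\Big)\cdot\frac{(n-2)(1-1/\gamma)}{e}.
\]
Letting $H\to\infty$, $\delta\to0$, and $n\to\infty$, the right side tends to $1/e$.
\end{proof}

\subsection{A Prior That Holds Alice below 0.29}

The idea is to add a low type who is easy for Bob to serve. Bob is then paid for offering a cheap lottery, and that lottery also pulls the high type away from Alice.

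\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $m=3.45$, $H=10^9$, and $\varepsilon=m/H$. Let $v=H$ with probability $\varepsilon$, and $v=1$ otherwise. Then $M=m$ and $0.29M=1.0005$. We show that $\revA\le1.0001$ whenever Bob best responds.

Let $R$ be Bob's revenue. Let $\alpha$ and $\beta$ be the masses of Alice's and Bob's units priced above $1$, and put $\alpha'=(1-\varepsilon)\alpha$. By~\eqref{eq:posted} at $q=1$, we have $R\ge\alpha'$. The low type gets no good with probability at least $\alpha\beta$, so he pays at most $1-\alpha\beta$. The high type pays at most $h(H)$. Hence
\begin{equation}\label{eq:total}
\revA+R\le1-\varepsilon-\alpha'\beta+\varepsilon h(H).
\end{equation}

\emph{The aligned model.} For $u\in[0,1]$, let $w=1+u(H-1)$. Selling a mass $1-u$ at price $1$ and a mass $u$ at price $H$ shows that $R\ge\alpha'(1-u)+\varepsilon w\ell(w)$. Let $\xi(u)=\varepsilon f(w)-\alpha'u$. For almost every $u$,
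\[
\xi'(u)=\varepsilon(H-1)\ell(w)-\alpha'\le\min\{(m-1)\alpha,\ (R-\alpha')/u\}.
\]
For $c,d\ge0$ we have $\int_0^1\min\{c,d/u\}\dd u\le d+c/e$. Also $\xi(0)\le\varepsilon$ and $h(H)\le f(1+\beta(H-1))$. So~\eqref{eq:total} gives
\[
\revA+R\le1-\varepsilon+\xi(\beta)\le1+R-\alpha'+(m-1)\alpha/e\le1+R .
\]

\emph{The main model.} Let $Y=f(H)$. Since $h(H)\le g(Y)\le1+\beta Y$, inequality~\eqref{eq:total} gives $\revA\le1-R+\beta(\varepsilon Y-\alpha')$. It suffices to rule out
\begin{equation}\label{eq:contra}
\varepsilon Y>R+\alpha'+10^{-4}.
\end{equation}
Assume~\eqref{eq:contra}. Then $1/Y<4\cdot10^{-5}$, and $\alpha>0$ because $Y\le1+\alpha H$. Put $\rho=R/\alpha'\ge1$ and $\kappa=\alpha'/(\varepsilon Y)$. By~\eqref{eq:contra}, $\rho<1/\kappa-1$, and so $0<\kappa<1/2$.

For $w\in[1,H]$, let $u=f(w)/Y$, which lies in $[w/H,1]$ by concavity. Let $q=1+(w-1)/u$, which lies in $[1,H]$. Suppose Bob deviates to selling a mass $1-u$ at price $1$ and a mass $u$ at price $q$, and let $\tilde g$ be the corresponding function. Then $\tilde g$ is the identity on $[0,1]$, so the low type is indifferent between the orders. For the high type, $\tilde g(H)=w$ and
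\[
\tilde g(Y)=1-u+u\min\{q,Y\}\ge\min\{w,uY\}\ge f(w),
\]
so order $\AB$ is optimal for him too. Since ties favor Bob, $R\ge\alpha'(1-f(w)/Y)+\varepsilon w\ell(w)$. Equivalently,
\[
w\,\ell(w)\le\kappa\big(f(w)+(\rho-1)Y\big).
\]
Hence $(f(w)+(\rho-1)Y)\,w^{-\kappa}$ is nonincreasing on $[1,H]$. Comparing $w=zH$ with $w=H$, for $z\in[1/H,1]$, gives
\[
\rho z^\kappa\le\frac{f(zH)}{Y}+\rho-1\le\frac1Y+\frac{\kappa mz}{1-\varepsilon}+\rho-1,
\]
where we used $f(zH)\le1+\alpha zH$. Since $\rho<(1-\kappa)/\kappa$, it follows that
\[
1-10^{-4}\le\Phi_z(\kappa):=\frac{(1-\kappa)(1-z^\kappa)}{\kappa}+\kappa mz .
\]
The first term of $\Phi_z$ equals $\int_0^{\ln(1/z)}(1-\kappa)e^{-\kappa y}\dd y$, so $\Phi_z$ is convex on $[0,1]$. Direct evaluation gives
\[
\Phi_{2/5}(0)<0.917,\qquad\Phi_{2/5}(1/3)<0.987,\qquad\Phi_{1/3}(1/3)<0.997,\qquad\Phi_{1/3}(1/2)<0.998 .
\]
Taking $z=2/5$ if $\kappa\le1/3$, and $z=1/3$ otherwise, gives $\Phi_z(\kappa)<0.998$. This contradiction rules out~\eqref{eq:contra}.
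\end{proof}

\end{document}
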